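\documentclass[11pt,leqno,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newenvironment{pf}{\noindent{\sc Proof}:}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Lorentzian Imaginary Killing Spinors without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Leitner's structure theorem for Lorentzian spin
manifolds with an imaginary Killing spinor. The classification of
skew-adjoint operators of index two is replaced by two direct arguments,
one for a Dirac current which is lightlike somewhere and one for a
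current which is timelike everywhere. The Brinkmann, warped product and
Einstein--Sasaki geometries then follow by brief computations. The
warping function can always be taken to be exponential.
\end{abstract}

\section{Introduction}

A Killing spinor on a spin manifold is a non-trivial solution of
$\nabla_X\varphi=\lambda X\cdot\varphi$ with a constant $\lambda$. It is
called real or imaginary when $\lambda\neq0$ is real or imaginary. The
existence of such a spinor is a strong condition on the metric, and one
would like to know which geometries satisfy it.

For complete Riemannian manifolds the answer is due to H.~Baum
\cite{Bau89} in the imaginary case and to Ch.~B\"ar \cite{Bar93}, who
used the holonomy of the metric cone, in the real case. Ch.~Bohle
\cite{Boh03} described Lorentzian manifolds with real Killing spinors.
The structure theorem for imaginary Killing spinors in Lorentzian
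signature is due to F.~Leitner \cite[Theorem 5.3]{Lei03}. He lifts the
spinor to the cone, which has index two, and forms a parallel $2$-form
from it. He then runs through Boubel's list of normal forms \cite{Bou00},
decides which of them are compatible with a spinor, and compares their
stabilizers. The resulting geometries are identified with the help of
structure results on twistor spinors \cite{BL04}, on conformal gradient
fields \cite{KR97} and on Killing spinors of warped products
\cite{Boh03}. Cones with reducible holonomy have since been studied in
\cite{Gal06,ACGL09,ACL19}. T.~Leistner \cite{Lst20} used them to reprove
the theorems of Baum and Bohle, for which the cone is Lorentzian. We know
of no second proof of Leitner's theorem.

The proof given here needs no normal forms, no spinors on the cone and
none of the structure results just mentioned. We keep Leitner's parallel
$2$-form, as a skew-adjoint operator $B$ which sends the Euler vector
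$\xi$ to the Dirac current $V$. Two observations then do the work.
\begin{itemize}
\item If $V$ is lightlike at a single point, then at that point $B$ maps
everything into $V^\perp$, and maps $V^\perp$ into $\R V$. So the
parallel operator $B^2$ has rank at most one, and this determines
$g(V,V)$ on the whole manifold.
\item If $V$ is timelike, then $\xi$ and $V$ span a negative definite
plane which the curvature of the cone annihilates. So every parallel
totally lightlike subbundle is flat. If there is no such subbundle,
Schur's lemma applies to $B$.
\end{itemize}
Apart from these we use only textbook facts, which are stated in the
text. Where a step adapts an earlier argument, its source is named there.

Section 2 collects the identities for the Dirac current, and Section 3
introduces the cone and the operator $B$. The two observations are proved
in Section 4. In Section 5 we identify the geometries and assemble the
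result, Theorem \ref{main}.

\section{Killing spinors and the Dirac current}

Throughout, $(M,g)$ is a connected, oriented and time-oriented Lorentzian
spin manifold of dimension $n\geq3$ and signature $(-+\ldots+)$. Clifford
multiplication on the complex spinor bundle is written as juxtaposition,
with $XY+YX=-2g(X,Y)$. We use the following standard facts (see
\cite{Bau81,BFGK91}).
\begin{itemize}
\item The spinor bundle has a parallel non-degenerate Hermitian form
$\langle\cdot,\cdot\rangle$, linear in the first argument, with
$\langle X\psi,\chi\rangle=\langle\psi,X\chi\rangle$. For future-directed
timelike $T$ the form $\langle T\,\cdot\,,\cdot\rangle$ is positive
definite.
\item In an orthonormal frame $(e_j)$ with $\varepsilon_j=g(e_j,e_j)$,
the spinor curvature satisfies
$\sum_j\varepsilon_je_jR^S(X,e_j)\psi=-\frac12\Ric(X)\psi$.
\item The spinor bundles of $g$ and $\tilde g=e^{2\sigma}g$ can be
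identified isometrically so that $\tilde g$-Clifford multiplication by
$X$ becomes $e^\sigma X$ and
$\tilde\nabla_X\psi=\nabla_X\psi-\frac12X(\grad\sigma)\psi
-\frac12X(\sigma)\psi$.
\end{itemize}
We fix an imaginary Killing spinor $\varphi$ and, as in \cite{Lei03},
scale the metric so that
\[
\nabla_X\varphi=\lambda X\varphi,\qquad \lambda=\pm\tfrac i2 .
\]
Being parallel for a linear connection, $\varphi$ has no zeros. The
formula for a conformal change gives
\begin{equation}\label{conf}
\tilde\nabla_X(e^{\sigma/2}\varphi)
=\tfrac12e^{\sigma/2}X(2\lambda-\grad\sigma)\varphi .
\end{equation}
The {\it Dirac current} $V$ is defined by
$g(V,X)=-\langle X\varphi,\varphi\rangle$, and we put $JX:=\nabla_XV$.
The next two statements are essentially known (cf.\
\cite[Section 2]{Lei03} and \cite[Section 4]{BL04}). We include their
proofs.

\begin{lemma}\label{alg}
The vector $V$ is everywhere non-zero and causal.
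\begin{enumerate}
\item Where $V$ is lightlike, $V\varphi=0$ and
$\langle XY\varphi,\varphi\rangle=0$ for all $X,Y\perp V$.
\item Where $V$ is timelike, $X\varphi=0$ implies $X=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
We have $g(V,T)<0$ for all future-directed timelike $T$. So $V$ is
non-zero, causal and future-directed. By continuity the Hermitian form
$\langle V\,\cdot\,,\cdot\rangle$ is positive semidefinite. If $V$ is
lightlike, then $\langle V\varphi,\varphi\rangle=0$, and the
Cauchy--Schwarz inequality gives $V\varphi=0$. Choose $L$ with
$g(V,L)=-\frac12$. Then $\varphi=VL\varphi$, and for $X,Y\perp V$
\[
\langle XY\varphi,\varphi\rangle=\langle VXY\varphi,L\varphi\rangle
=\langle XYV\varphi,L\varphi\rangle=0 .
\]
Finally, $X\varphi=0$ implies $g(X,X)=g(V,X)=0$. For timelike $V$ this
forces $X=0$.
\end{pf}

\begin{prop}\label{current}
The operator $J$ is skew-adjoint, so $V$ is a Killing field, and
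\begin{equation}\label{dJ}
(\nabla_XJ)Y=g(X,Y)V-g(V,Y)X .
\end{equation}
Where $V$ is lightlike, $g(JX,Y)=0$ for all $X,Y\perp V$. Where $V$ is
timelike, $\Ric=-(n-1)g$.
\end{prop}

\begin{pf}
If a section $c$ of the Clifford bundle has $\nabla c=0$ at a point, then
at that point
$U\langle c\varphi,\varphi\rangle
=\lambda\langle(cU-Uc)\varphi,\varphi\rangle$ for every vector $U$.
Taking for $c$ a vector field, we get
\[
g(JX,Y)=\lambda\langle(XY-YX)\varphi,\varphi\rangle .
\]
This is skew in $X,Y$, and with Lemma \ref{alg} it gives the claim at
lightlike points. For $c=XY-YX$ we have $cU-Uc=4g(U,X)Y-4g(U,Y)X$. Hence
\[
g((\nabla_UJ)X,Y)=g(U,X)g(V,Y)-g(U,Y)g(V,X),
\]
which is (\ref{dJ}). Lastly, $R^S(X,Y)\varphi=\lambda^2(YX-XY)\varphi$.
Contracting gives $(\Ric(X)+(n-1)X)\varphi=0$, and Lemma \ref{alg}
applies.
\end{pf}

\section{The cone and its parallel operator}

The cone $\hat M=M\times\R_+$ carries the metric $\hat g=r^2g-dr^2$ of
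index two and the Euler field $\xi=r\partial_r$. We work in the bundle
\[
\E:=T\hat M|_{M\times\{1\}}=TM\oplus\R\xi,\qquad \hat g(\xi,\xi)=-1,
\]
over $M$. On it the Levi-Civita connection of the cone is
\begin{equation}\label{LC}
\hat\nabla_X\xi=X,\qquad \hat\nabla_XY=\nabla_XY+g(X,Y)\xi .
\end{equation}
The curvature tensor $\hat R$ of the cone vanishes whenever one of its
arguments is $\xi$ (see e.g.\ \cite[Section 2]{ACL19}). Radial parallel
transport therefore identifies $T\hat M$, with its connection, with the
pullback of $\E$. In particular, parallel tensors and parallel subbundles
on $\hat M$ are the same as those of $\E$.

The cone is {\it irreducible} if $0$ and $\E$ are the only parallel
subbundles, and {\it indecomposable} if they are the only non-degenerate
ones. Following \cite{Lei03}, a $2$-form on $\E$ is of {\it Type
$(II_b)$} if its kernel is non-zero and positive definite and if, on the
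orthogonal complement of the kernel, it equals
$\hat g(I\cdot,\cdot)$ for an orthogonal complex structure $I$.

The operator below is the one associated in \cite{Lei03} with $V$ by
Semmelmann's correspondence for special Killing forms \cite{Sem03}.

\begin{lemma}\label{opB}
The endomorphism of $\E$ defined by
\[
B\xi=V,\qquad BX=JX+g(V,X)\xi
\]
is skew-adjoint and parallel.
\end{lemma}

\begin{pf}
Skew-adjointness follows from that of $J$. By (\ref{LC}) and (\ref{dJ}),
\begin{align*}
(\hat\nabla_XB)\xi&=JX+g(X,V)\xi-BX=0,\\
(\hat\nabla_XB)Y&=(\nabla_XJ)Y+g(V,Y)X-g(X,Y)V=0 .
\end{align*}
\end{pf}

\begin{lemma}\label{null}
Let $l$ be a local parallel lightlike section of $\E$ and
$f:=\hat g(l,\xi)$. Then
\[
l=\grad f-f\xi,\qquad g(\grad f,\grad f)=f^2,\qquad \Hess f=fg .
\]
At every zero of $f$, the gradient of $f$ is non-zero and lightlike.
\end{lemma}

\begin{pf}
The first identity follows from $X(f)=\hat g(l,X)$. The other two express
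$\hat g(l,l)=0$ and $\hat\nabla l=0$. At a zero of $f$ we have
$\grad f=l$.
\end{pf}

\section{The operator $B$ and the causal type of $V$}

We first show that one lightlike point controls the length of $V$
everywhere.

\begin{prop}\label{onepoint}
Suppose that $V$ is lightlike at some point. Then either $V$ is lightlike
everywhere, or near every point of $M$ there is a parallel lightlike
section $l$ of $\E$ such that $g(V,V)=-f^2$ with $f=\hat g(l,\xi)$.
\end{prop}

\begin{pf}
Let $V$ be lightlike at $p$, and let $H\subset\E_p$ be the hyperplane
orthogonal to $V$. It is spanned by $\xi$ and the vectors of $T_pM$
orthogonal to $V$. By Proposition \ref{current} and $B\xi=V$, the form
$\hat g(B\cdot,\cdot)$ vanishes on $H\times H$. Thus
\[
B(H)\subset H^\perp=\R V .
\]
The function $g(V,V)\leq0$ has a maximum at $p$, so $g(JX,V)=0$ for all
$X\in T_pM$. Hence $JV=0$ and $BV=0$ at $p$, and skew-adjointness gives
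\[
B(\E_p)\subset H .
\]
So $B^2(\E_p)\subset\R V$. Now $B^2$ is self-adjoint and parallel, and
$g(V,V)=-\hat g(B^2\xi,\xi)$ on all of $M$. If $B^2=0$, then $V$ is
lightlike everywhere. Otherwise $B^2$ has everywhere rank one and a
lightlike image. Locally we can then write $B^2=\pm\hat g(l,\cdot)\,l$
with a lightlike section $l$. This section is determined by $B^2$ up to
sign and is therefore parallel. We obtain $g(V,V)=\mp f^2$. By Lemma
\ref{null} the zeros of $f$ are nowhere dense, so causality of $V$ fixes
the sign.
\end{pf}

Next we treat a current without lightlike points. The first step of the
proof is akin to the result of \cite{ACL19} that a parallel lightlike
line on a cone is locally spanned by a parallel vector. The third step
uses the familiar splitting of the curvature of a product. Reducible
cones over Lorentzian Sasaki manifolds are studied in
\cite[Section 4.3]{Gal06}.

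\begin{prop}\label{timelike}
Suppose that $V$ is timelike everywhere. Then at least one of the
following holds.
\begin{enumerate}
\item[a)] Near every point, $\E$ has a parallel lightlike section.
\item[b)] The cone carries a parallel $2$-form of Type $(II_b)$.
\item[c)] The cone is irreducible and $g(V,V)$ is constant.
\end{enumerate}
\end{prop}

\begin{pf}
Assume that a) fails.

{\it Step 1: every parallel subbundle $W$ is non-degenerate.} The
curvature operators of $\E$ annihilate $\xi$ and commute with $B$, so
they annihilate $V$. Being skew-adjoint, they take values in
$\{\xi,V\}^\perp$, which is positive definite. They also preserve the
totally lightlike parallel subbundle $N=W\cap W^\perp$, and hence vanish
on it. So $N$ is flat and is spanned near every point by parallel
sections. Since a) fails, $N=0$.

{\it Step 2: a complex structure.} By Step 1, $\E$ is an orthogonal sum
of minimal non-zero $B$-invariant parallel subbundles. Fix a point. Since
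$V$ is timelike, its component $v$ in one of the summands $E$ is timelike
there. As $V=B\xi$, we have $v\in B(E)$. Thus $B|_E\neq0$, and $B|_E$ is
invertible by minimality. Let $a+ib$ be a complex eigenvalue of $B|_E$.
The kernel of $(B-a)^2+b^2$ in $E$ is non-zero, parallel and
$B$-invariant, so
\[
(B-a)^2+b^2=0\quad\mbox{on }E .
\]
The skew-adjoint part of this equation is $aB=0$. Hence $a=0$, $b\neq0$,
and $I:=B/b$ is a parallel orthogonal complex structure on $E$. The
vectors $v$ and $Iv$ span a negative definite plane, so $E^\perp$ is
positive definite. If $E^\perp\neq0$, we extend $\hat g(I\cdot,\cdot)$ by
zero on $E^\perp$ and obtain b).

{\it Step 3: the case $E=\E$.} Here $g(V,V)=-b^2$ is constant. Suppose
that $W\neq0,\E$ is a parallel subbundle. Then $\E=W\oplus W^\perp$ by
Step 1, and $W+IW=W^\perp+IW^\perp=\E$ by minimality. For $w_1,w_2\in W$
and $w'\in W^\perp$, the pair symmetry of $\hat R$ gives
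$\hat R(w_j,w')=0$. The first Bianchi identity then gives
$\hat R(w_1,w_2)w'=0$. Since $\hat R(w_1,w_2)$ commutes with $I$, it
vanishes on $W^\perp+IW^\perp=\E$. The same argument applies with $W$ and
$W^\perp$ exchanged. So the cone is flat and a) holds, contrary to our
assumption. This proves c).
\end{pf}

\section{The structure theorem}

It remains to identify the geometry of $M$ in three situations.

\subsection{Lightlike current}

A {\it Brinkmann space} is a Lorentzian manifold with a parallel
lightlike vector field. The conformal factor below is obtained from the
Frobenius theorem as in \cite[Section 4]{BL04}. The integrability of
$V^\perp$, which takes a curvature computation there, is already
contained in Proposition \ref{current}.

\begin{prop}\label{brink}
If $V$ is lightlike everywhere, then near every point there is a function
$\sigma$ such that $e^{2\sigma}g$ is a Brinkmann metric with the parallel
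spinor $e^{\sigma/2}\varphi$.
\end{prop}

\begin{pf}
The form $dV^\flat=2g(J\cdot,\cdot)$ vanishes on $V^\perp$ by Proposition
\ref{current}. So locally $V^\flat=e^{-2\sigma}du$ for some functions
$\sigma$ and $u$. Then $dV^\flat=-2\,d\sigma\wedge V^\flat$, that is,
\[
JX=g(V,X)\,\grad\sigma-X(\sigma)V .
\]
Differentiating $V\varphi=0$ we find
\[
0=(JX)\varphi+\lambda VX\varphi=g(V,X)(\grad\sigma-2\lambda)\varphi .
\]
Hence $(\grad\sigma-2\lambda)\varphi=0$, and $e^{\sigma/2}\varphi$ is
parallel for $e^{2\sigma}g$ by (\ref{conf}). Its Dirac current with
respect to $e^{2\sigma}g$ is the lightlike field $V$, which is therefore
parallel too.
\end{pf}

\subsection{A parallel lightlike vector on the cone}

It is known that such a vector gives an exponential warped product on the
set $\{f\neq0\}$; see \cite{ACGL09,ACL19,Lst20}. The operator $B$ lets us
move the zeros of $f$ away from any point where $V$ is timelike.

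\begin{prop}\label{warp}
Suppose that $V$ is timelike at $p$ and that $\E$ has a parallel
lightlike section $l$ near $p$. Then $g=dt^2+e^{2t}k$ near $p$, where $k$
is a Ricci-flat Lorentzian metric with a non-trivial parallel spinor.
\end{prop}

\begin{pf}
The sections $e^{sB}l$, $s\in\R$, are parallel and lightlike. At $p$, the
function $s\mapsto\hat g(e^{sB}l,\xi)$ has the value $\hat g(l,\xi)$ and
the derivative $-\hat g(l,V)$ at $s=0$. These do not both vanish, because
$\{\xi,V\}^\perp$ is positive definite. Replacing $l$ by a multiple of
some $e^{sB}l$, we may assume that $f=\hat g(l,\xi)$ has $f(p)=1$.

Put $t=\log f$ and $T=\grad t$. By Lemma \ref{null},
\[
g(T,T)=1,\qquad \nabla_XT=X-g(X,T)T .
\]
So the Lie derivative of $g-dt^2$ along $T$ is $2(g-dt^2)$. Following the
flow of $T$ from a small connected piece $\Sigma$ of $\{t=0\}$ through
$p$, we get $g=dt^2+e^{2t}k$, where $k=g|_\Sigma$ is Lorentzian. For such
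a warped product $\Ric_g=\Ric_k-(n-1)g$ on $T\Sigma$
\cite[Chapter 7]{ON83}. Proposition \ref{current} thus gives $\Ric_k=0$.

The metric $\tilde g=e^{-2t}g=e^{-2t}dt^2+k$ is a product, and it agrees
with $g$ along $\Sigma$. Its spinor bundle restricted to $\Sigma$ is, as
a bundle with connection, a sum of one or two copies of the spinor bundle
of $(\Sigma,k)$ (see \cite{BGM05}). Moreover, Clifford multiplication by
the unit normal $T$ is $\tilde\nabla$-parallel along $\Sigma$. Put
$\psi=(2\lambda+T)\varphi$. For $X$ tangent to $\Sigma$, equation
(\ref{conf}) with $\sigma=-t$ gives
\[
\tilde\nabla_X\varphi=\tfrac12X\psi,\qquad
\tilde\nabla_X\psi=\tfrac12(2\lambda+T)X\psi
=\tfrac12X(4\lambda^2+1)\varphi=0 .
\]
So either $\psi|_\Sigma$ is non-zero and parallel, or it vanishes and
$\varphi|_\Sigma$ is parallel. In both cases $k$ has a non-trivial
parallel spinor.
\end{pf}

\subsection{Timelike current of constant length}

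A {\it Lorentzian Sasaki structure} is a Killing field $V$ with
$g(V,V)=-1$ such that $J=\nabla V$ satisfies (\ref{dJ}) and
\[
JV=0,\qquad J^2X=-X-g(V,X)V .
\]

\begin{prop}\label{sasaki}
If $g(V,V)$ is a negative constant, then $M$ is a Lorentzian
Einstein--Sasaki manifold.
\end{prop}

\begin{pf}
The metric is Einstein by Proposition \ref{current}. Multiply $\varphi$
by a constant so that $g(V,V)=-1$. Differentiating this equation gives
$JV=0$. Differentiating again and using (\ref{dJ}) gives
$J^2X=-(\nabla_XJ)V=-X-g(V,X)V$.
\end{pf}

We can now prove the theorem. Items 1--5 are the assertions of
\cite[Theorem 5.3]{Lei03}. The closing sentence records what the proof
gives in addition.

\begin{theorem}\label{main}
Let $\varphi$ be an imaginary Killing spinor on the Lorentzian spin
manifold $(M,g)$, normalized by $\lambda^2=-\frac14$, and let $V$ be its
Dirac current.
\begin{enumerate}
\item If $g$ is not Einstein, then it is locally conformal to a Brinkmann
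metric with a parallel spinor.
\item Suppose that $g(V,V)$ is constant. Then either the constant is zero
and $g$ is locally conformal to a Brinkmann metric with a parallel
spinor, or it is negative and $g$ is Einstein--Sasaki.
\item Suppose that $V$ is timelike and the cone is indecomposable. Then
one of the following holds:
\begin{enumerate}
\item[i)] $g$ is locally conformal to a Brinkmann metric with a parallel
spinor;
\item[ii)] locally $g=dt^2+f^2k$, where $f$ is $\exp t$, $\cosh t$ or
$\sinh t$ and $k$ is a Lorentzian Einstein metric with a Killing spinor
(the Killing number $0$ being allowed);
\item[iii)] $g$ is Einstein--Sasaki and the cone is irreducible.
\end{enumerate}
\item Suppose that $V$ changes its causal type. Then the set $Z$ on which
$V$ is lightlike is a hypersurface, and ii) holds on $M\setminus Z$.
\item If $g$ satisfies none of i), ii), iii), then $V$ changes its causal
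type or the cone carries a parallel $2$-form of Type $(II_b)$.
\end{enumerate}
Moreover, ii) can always be realized with $f=\exp t$ and a Ricci-flat $k$
with a parallel spinor, alternative i) can be omitted from item 3, and
the hypersurface $Z$ is lightlike and totally geodesic.
\end{theorem}

\begin{pf}
Item 2 follows from Propositions \ref{brink} and \ref{sasaki}. For the
other items we distinguish three cases.

If $V$ is lightlike everywhere, then i) holds by Proposition \ref{brink}.

If $V$ changes its causal type, then Proposition \ref{onepoint} provides
a parallel lightlike section $l$ near every point, and there $Z$ is the
zero set of $\hat g(l,\xi)$. By Lemma \ref{null}, this function has
non-zero lightlike gradient and vanishing Hessian along $Z$. So $Z$ is a
smooth, lightlike, totally geodesic hypersurface. Proposition \ref{warp}
applies at every point of $M\setminus Z$. This proves item 4.

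If $V$ is timelike everywhere, then Proposition \ref{timelike}, combined
with Propositions \ref{warp} and \ref{sasaki}, gives ii), or iii), or a
parallel $2$-form of Type $(II_b)$. Together with the first case this
proves item 5. It also proves item 3, because the kernel of such a form
is a non-degenerate parallel subbundle different from $0$ and $\E$.

In the second and third case $V$ is timelike on a dense set, so $g$ is
Einstein by Proposition \ref{current} and continuity. A non-Einstein
metric therefore belongs to the first case, which proves item 1. Every
warped product above came from Proposition \ref{warp}, so it has the
special form claimed.
\end{pf}

\begin{remark}{\rm
\begin{enumerate}
\item Item 3 remains true if indecomposability and irreducibility refer
to the holonomy algebra. Apply it to the universal cover of $M$, and note
that ii) is a local property and that the constancy of $g(V,V)$ descends
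to $M$.
\item In \cite{Lei03} it is observed that the stabilizer of a K\"ahler
form acts irreducibly. The holonomy group may be smaller than this
stabilizer, so the irreducibility in iii) needs an argument. Steps 1 and
3 in the proof of Proposition \ref{timelike} supply it.
\item That the exponential warping function suffices in item 4 is
implicit in \cite[Lemma 5.1]{Lei03}. As in \cite{Lei03}, no description
of the metric is claimed along $Z$, or in the case of a parallel $2$-form
of Type $(II_b)$.
\end{enumerate}}
\end{remark}

\end{document}
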